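\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Cyl}{\mathrm{C}}
\newcommand{\Cc}{\mathrm{C}^\infty_0}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Dh}{D_t^{1/2}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{D}
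\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}

\title[The parabolic Kato problem with moving boundary conditions]
{The parabolic Kato square root problem\\ with moving boundary conditions\\ and on non-cylindrical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kato square root problem for parabolic systems in divergence form with measurable coefficients when the set that carries the Dirichlet condition changes in time. We show that the square root property is equivalent to one inequality that does not involve the coefficients. As a consequence, it holds for mixed boundary conditions on a locally uniform domain if the Dirichlet part is any closed subset of the lateral boundary, with no regularity in space or time. For the Dirichlet problem on a non-cylindrical open set with thick complement, it holds if and only if the set has no asymptotically flat top or bottom. In particular, it holds above $\mathrm{Lip}(1,1/2)$ graphs, and the exponent $1/2$ is sharp.
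\end{abstract}

\maketitle

\section{Introduction}

Let $O\subseteq\R^n$ be open, $n\ge1$, and consider on $\R\times O$ a parabolic system of size $m$, formally given by
\[
Hu=\partial_tu-\Div(A\nabla u).
\]
Gradient and divergence act on $x$. The coefficients $A\in\L^\infty(\R\times O;\mathcal L(\C^{nm}))$ are merely measurable in all variables and satisfy $\Re A(t,x)\xi\cdot\overline\xi\ge c_A|\xi|^2$ for some $c_A>0$. Fix a closed set $F\subseteq\R\times\overline O$ and put $\Omega=(\R\times O)\setminus F$. We impose a Dirichlet condition on $F$ and natural boundary conditions on the rest of $\R\times\partial O$. The set $F$ need not be a cylinder. If $F\subseteq\R\times\partial O$, we obtain mixed boundary conditions whose Dirichlet part moves in time. If $O=\R^n$, we obtain the Dirichlet problem on an arbitrary open subset $\Omega$ of space-time.

The energy space $\E(O)$ consists of all $u\in\L^2(\R\times O)^m$ with
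\[
\|u\|_\E^2=\|u\|_2^2+\|\nabla u\|_2^2+\|\Dh u\|_2^2<\infty,
\]
where $\Dh$ has the symbol $|\tau|^{1/2}$. Let $\V$ be the closure in $\E(O)$ of the restrictions of $\Cc(\R^{1+n}\setminus F)^m$. The pairing $\langle\partial_tu,v\rangle$ is bounded on $\E(O)\times\E(O)$ by Plancherel's theorem, and $H$ is the operator in $\L^2(\Omega)^m$ associated with the restriction to $\V\times\V$ of
\[
\fa(u,v)=\langle\partial_tu,v\rangle+\langle A\nabla u,\nabla v\rangle .
\]
We say that $H$ has the \emph{Kato square root property} if it is $m$-accretive and $\dom(\sqrt H)=\dom(\sqrt{H^*})=\V$.

For elliptic operators, the corresponding problem was solved on $\R^n$ in \cite{AHLMT} and on Lipschitz domains in \cite{AT}. Mixed boundary conditions were treated in \cite{AKM,EHT,BEH} and Robin conditions in \cite{BR}. Bechtel, Hutcheson, Schmatzler, Tasci and Wittig \cite{BHSTW} gave a second-order proof for sets that have an Ahlfors--David regular Dirichlet part and are locally uniform near the Neumann part. The parabolic problem on $\R^{1+n}$ was solved by Nystr\"om \cite{Ny} for time-independent coefficients and by Auscher, Egert and Nystr\"om \cite{AEN} in general; see \cite{AtEN,NyKin} for weighted and kinetic versions. On cylinders, Ouhabaz \cite{Ou} obtained it for coefficients with some regularity in time. To remove this regularity is the problem put forward in \cite{BHSTW}.

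In all these works the boundary conditions are fixed in time, and this is more than a convenience. The real part of $\fa(u,u)$ does not control $\Dh u$. In \cite{AEN,AtEN} coercivity is restored, following Kaplan \cite{Ka}, by testing with the Hilbert transform of $u$ in time. When $F$ moves, this function does not belong to $\V$, and already $m$-accretivity is in question. Weak solutions for moving conditions have been studied since Lions \cite{Li} and Baiocchi \cite{Ba}, see also \cite{BHL,Sa}, but we know of no result on the square root.

This article determines when the square root property holds. We assume that $O$ is \emph{admissible} (Definition~\ref{def:adm}), which is the case for $\R^n$ and for every locally uniform domain. Nothing is assumed about the closed set $F$.

\begin{theorem}[Characterization of the square root property]\label{thm:main}
Let $O$ be admissible and $F\subseteq\R\times\overline O$ be closed. The following are equivalent.
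\begin{enumerate}
\item[(a)] $H$ has the Kato square root property for one choice of $A$.
\item[(b)] $H$ has the Kato square root property for every choice of $A$.
\item[(c)] The space $\V$ has the coercivity property
\begin{equation}\label{eq:C}\tag{C}
\|\Dh u\|_2\lesssim\|\partial_tu\|_{\V^*}+\|\nabla u\|_2+\|u\|_2\qquad(u\in\V).
\end{equation}
\end{enumerate}
In this case
\[
\|u\|_2+\|\sqrt Hu\|_2\approx\|u\|_2+\|\nabla u\|_2+\|\Dh u\|_2\qquad(u\in\V).
\]
The implicit constants depend on $A$ only through $c_A$ and $\|A\|_\infty$, and on $F$ only through the constant in \eqref{eq:C}.
\end{theorem}

If $F$ is a cylinder, then \eqref{eq:C} follows from Kaplan's argument. Perhaps surprisingly, it survives every motion along the lateral boundary.

\begin{theorem}[Moving Dirichlet parts]\label{thm:mixed}
Let $O$ be admissible and let $F$ be any closed subset of $\R\times\partial O$. Then $H$ has the Kato square root property.
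\end{theorem}

Thus the Dirichlet part may appear, disappear and jump at will, and its time slices may be arbitrarily irregular. On non-cylindrical sets, in contrast, there is an obstruction. Let $O=\R^n$. For $X=(t,x)$ put $\Cyl(X,r)=(t-r^2,t+r^2)\times\B(x,r)$, and let $\delta(X)=\sup\{r\ge0:\Cyl(X,r)\subseteq\Omega\}$ be the parabolic distance to $F$. We call $\Omega$ \emph{exterior thick} if $|F\cap\Cyl(X,r)|\gtrsim r^{n+2}$ for $X\in F$ and $r\le1$. We say that $\Omega$ \emph{has lids} if for every $\eps>0$ there is a cylinder $\Cyl(X,r)\subseteq\Omega$ with $r\le1$ such that $\delta<\eps r$ on the whole of one of its faces $\{t\pm r^2\}\times\B(x,r)$.

\begin{theorem}[Non-cylindrical sets]\label{thm:lids}
Let $\Omega\subseteq\R^{1+n}$ be open and exterior thick. Then $H$, with Dirichlet conditions, has the Kato square root property if and only if $\Omega$ has no lids.
\end{theorem}

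For example, the property holds above every graph that is Lipschitz in space and $\frac12$-H\"older in time, and it fails on $\{x_n>|t|^\alpha\}$ for $\alpha<\frac12$. It holds on the unit ball of $\R^{1+n}$ and fails, for all coefficients, on the smooth convex set $\{t^2+|x|^4<1\}$; see Example~\ref{ex}. Our framework does not contain that of \cite{BHSTW}: all components share the same set $F$, ellipticity is pointwise, and $O$ has to be admissible as a whole, although $\Omega$ can be very irregular.

The main difficulty in Theorem~\ref{thm:main} is that $F$ can be thin. Gradients of solutions then need not have any higher integrability, and the fractional regularity used in \cite{BEH,BHSTW} is not available. We compare the resolvent at scale $2^{-k}$ with the one for pure Neumann conditions. Their difference is generated by a functional $\mu_k$ carried by $F$. A Hardy inequality with capacitary weights controls the action of $\mu_k$ on smooth functions, but we have to test it with rough solutions of the adjoint system. A summation by parts in $k$ moves the rough part of these solutions onto the increments $\mu_{k+1}-\mu_k$. The increments are bounded by the square function that we want to estimate, and where $F$ is thin they come with a small factor, so that they can be absorbed. We need no new $T(b)$-argument and use the theorem of \cite{AEN} on $\R^{1+n}$ as it stands. The geometric statements are proved in Section~\ref{sec:geo}.

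\subsection*{Notation}
A \emph{cube} is a set $Q=I\times B$, where $B\subseteq\R^n$ is a Euclidean cube of sidelength $\ell(Q)$ and $I$ is an interval of length $\ell(Q)^2$. Its center is $X_Q=(t_Q,x_Q)$, and $NQ$ is the closed concentric cube of sidelength $N\ell(Q)$. We put $\lambda_k=2^{-k}$, and write $\lambda$ when $k$ is clear. The dyadic cubes of sidelength $\lambda_k$ form the family $\Box_k$, and $\Box=\bigcup_{k\ge0}\Box_k$. In a sum over $Q\in\Box$, the letter $k$ denotes the generation of $Q$. Norms are taken over $\R\times O$ or $\R^{1+n}$, according to where the function is defined, and we usually suppress the exponent $m$. We extend $A$ to $\R^{1+n}$ by the identity.

\section{Geometric setup}

\begin{definition}\label{def:adm}
An open set $O\subseteq\R^n$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item There is a linear extension operator $\cE$ that is bounded $\L^p(O)\to\L^p(\R^n)$ and $\W^{1,p}(O)\to\W^{1,p}(\R^n)$ for all $p\in(1,\infty]$.
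\item There is $c>0$ such that $O\cap\B(x,r)$ contains a ball of radius $cr$ whenever $x\in\overline O$ and $r\le1$.
\end{enumerate}
\end{definition}

Locally uniform domains, that is, connected $(\eps,\delta)$-domains, are admissible; see \cite{Jo,Ro} for (1) and \cite[Sec.~2]{BEH} for (2). From now on $O$ is admissible. Let $\E_F$ be the closure of $\Cc(\R^{1+n}\setminus F)$ in $\E(\R^n)$.

\begin{lemma}\label{lem:ext}
The operator $\cE$, applied for each fixed $t$, is bounded $\E(O)\to\E(\R^n)$ and maps $\V$ into $\E_F$.
\end{lemma}

\begin{proof}
The first claim holds because $\cE$ commutes with $\Dh$. If $\varphi\in\Cc(\R^{1+n}\setminus F)$, then the extension of its restriction is Lipschitz continuous by the case $p=\infty$. It agrees with $\varphi$ on $\R\times\overline O$ and hence vanishes on $F$. A continuous function in $\E(\R^n)$ that vanishes on $F$ belongs to $\E_F$: replace each real component $g$ by $(g-\eps)_+-(g+\eps)_-$, cut off, and mollify.
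\end{proof}

Numbers $\alpha_Q\ge0$, $Q\in\Box$, form a \emph{Carleson sequence} if $\sum_{Q\subseteq Q_0}\alpha_Q|Q|\lesssim|Q_0|$ for all $Q_0\in\Box$. A family of cubes is \emph{Carleson} if its indicator is such a sequence. With the parabolic maximal operator $\mathcal M$, put
\[
m_Q(f)=|Q|^{1/2}\inf_Q\mathcal M(|\nabla f|)\qquad(f\in\E(\R^n)).
\]
Carleson's inequality and the maximal theorem give, for every Carleson sequence,
\begin{equation}\label{eq:carl}
\sum_{Q\in\Box}\alpha_Q\,m_Q(f)^2\lesssim\|\nabla f\|_2^2 .
\end{equation}
Call $Q=I\times B\in\Box$ a \emph{boundary cube} if $2Q$ meets $\R\times\partial O$. These cubes form a Carleson family. Indeed, Definition~\ref{def:adm}(2) provides a ball $B'$ near $B$ whose radius and distance to $\partial O$ are comparable to $\ell(Q)$, and the sets $I\times B'$ have bounded overlap.

\section{Parabolic operator}

\subsection{Localization}
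For $k\ge0$ we use on $\E(O)$ the form $\fa_k=\fa+\lambda^{-2}\langle\cdot\,,\cdot\rangle$ and the norm
\[
\|u\|_{(k)}^2=\lambda^{-2}\|u\|_2^2+\|\nabla u\|_2^2+\|\Dh u\|_2^2 .
\]
Since $\|\Dh u\|_2^2$ is a multiple of $\int_\R\|u(\cdot+h,\cdot)-u\|_2^2\,h^{-2}\d h$, we have $\|u\|_{(k)}\approx\|\Gamma_ku\|_2$ for the local density
\[
\Gamma_ku(t,x)=\Bigl(\frac{|u(t,x)|^2}{\lambda^2}+|\nabla u(t,x)|^2+\int_{|h|<\lambda^2}|u(t+h,x)-u(t,x)|^2\,\frac{\mathrm dh}{h^2}\Bigr)^{1/2}.
\]
Call a scalar function $\eta$ \emph{adapted} if $|\eta|+\lambda|\nabla\eta|+\lambda^2|\partial_t\eta|\lesssim1$. Then $\Gamma_k(\eta u)\lesssim\Gamma_ku$ pointwise, and $\eta\V\subseteq\V$. Fix a smooth partition of unity $(\chi_Q)_{Q\in\Box_k}$ by non-negative adapted functions, with $\chi_Q$ supported in the interior of $2Q$. For $Q\in\Box_k$ and $p\ge2$ put
\[
[u]_{Q,p}=|Q|^{\frac12-\frac1p}\|\Gamma_ku\|_{\L^p(4Q)},\qquad[u]_Q=[u]_{Q,2}.
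\]
Then $\|\chi_Qu\|_{(k)}\lesssim[u]_Q\lesssim[u]_{Q,p}$ and $\sum_{Q\in\Box_k}[u]_Q^2\approx\|u\|_{(k)}^2$. If each $\psi_Q\in\E(O)$ is supported in $2Q$, then
\begin{equation}\label{eq:loc}
\Bigl\|\sum_{Q\in\Box_k}\psi_Q\Bigr\|_{(k)}^2\lesssim\sum_{Q\in\Box_k}\|\psi_Q\|_{(k)}^2,
\qquad|\fa_k(u,\psi_Q)|\lesssim[u]_Q\|\psi_Q\|_{(k)} .
\end{equation}
The first bound holds because $\Gamma_k\psi_Q$ vanishes outside $3Q$. For the second one, note that $\fa_k$ is local, so that $u$ can be multiplied by an adapted cut-off that equals $1$ near $2Q$ and is supported in $3Q$.

\subsection{Resolvent estimates}
For $Q\in\Box_k$ define the weight
\[
\varrho_Q(t,x)=\exp\bigl(-\gamma\lambda^{-1}|x-x_Q|-\gamma\lambda^{-2}|t-t_Q|\bigr).
\]
For $\varrho=\varrho_Q$ or $\varrho=1$, the product rule gives $\fa_k(u,\varrho\varphi)=\fa_k^\varrho(\varrho u,\varphi)$, where
\begin{align*}
\fa_k^\varrho(v,\varphi)&=\langle\partial_tv,\varphi\rangle+\langle(\lambda^{-2}-\partial_t\log\varrho)v,\varphi\rangle\\
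&\quad+\langle A(\nabla v-v\nabla\log\varrho),\nabla\varphi+\varphi\nabla\log\varrho\rangle .
\end{align*}
We fix $\gamma>0$, depending only on the coefficient bounds, so small that
\begin{equation}\label{eq:accr}
\Re\fa_k^\varrho(v,v)\gtrsim\lambda^{-2}\|v\|_2^2+\|\nabla v\|_2^2\qquad(v\in\E(O)).
\end{equation}
Note that $\sum_{Q\in\Box_k}\varrho_Q^2\lesssim1$.

\begin{proposition}\label{prop:iso}
The form $\fa_k^\varrho$ induces an isomorphism from $\E(O)$ onto its anti-dual. If \eqref{eq:C} holds, it also induces an isomorphism from $\V$ onto its anti-dual. With respect to $\|\cdot\|_{(k)}$, the bounds are independent of $k$ and $\varrho$.
\end{proposition}

\begin{proof}
If $F=\emptyset$, then $\V=\E(O)$ by Lemma~\ref{lem:ext}, and \eqref{eq:C} follows by testing $\partial_tu$ with the Hilbert transform of $u$ in $t$. So it suffices to prove the second claim.

Let $u\in\V$, and write $\|\cdot\|_*$ for the norm dual to $(\V,\|\cdot\|_{(k)})$. For $Q\in\Box_k$ choose $\varphi_Q\in\V$ with $\|\varphi_Q\|_\E\le1$ and $\|\partial_t(\chi_Qu)\|_{\V^*}=|\langle\partial_t(\chi_Qu),\varphi_Q\rangle|$. The parabolic Sobolev embedding $\E(O)\subseteq\L^{2(n+2)/n}$ and H\"older's inequality give $\|\varphi_Q\|_{\L^2(4Q)}\lesssim\lambda$, hence $\|\chi_Q\varphi_Q\|_{(k)}\lesssim1$. Therefore \eqref{eq:C}, applied to $\chi_Qu$, yields
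\[
\|\chi_Qu\|_{(k)}\lesssim|\langle\partial_tu,\chi_Q\varphi_Q\rangle|+\|\nabla u\|_{\L^2(2Q)}+\lambda^{-1}\|u\|_{\L^2(2Q)} .
\]
By \eqref{eq:loc} and duality, the first terms on the right have $\ell^2$-norm at most $C\|\partial_tu\|_*$. With $g=\fa_k^\varrho(u,\cdot)$ and \eqref{eq:accr} we obtain
\[
\|u\|_{(k)}\lesssim\|\partial_tu\|_*+\|\nabla u\|_2+\lambda^{-1}\|u\|_2
\lesssim\|g\|_*+\bigl(\|g\|_*\|u\|_{(k)}\bigr)^{1/2}.
\]
Thus $\|u\|_{(k)}\lesssim\|g\|_*$. The same estimate holds for the adjoint form, and the claim follows.
\end{proof}

For $f\in\L^2$ define the \emph{Neumann resolvent} $T_kf\in\E(O)$ by $\fa_k(T_kf,\varphi)=\lambda^{-2}\langle f,\varphi\rangle$ for all $\varphi\in\E(O)$. If \eqref{eq:C} holds, define $R_kf\in\V$ in the same way with $\varphi\in\V$. Both operators are contractions on $\L^2$. Under \eqref{eq:C} it follows that $H$ is $m$-accretive, that $R_k=(1+\lambda^2H)^{-1}$ on $\L^2(\Omega)$, and that $H^*$ is associated with the adjoint form. A reflection in time turns the adjoint form into one of the same type and preserves \eqref{eq:C}. Hence all estimates below also hold for $T_k^*$ and $R_k^*$.

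\subsection{Higher integrability for the Neumann problem}
The next lemma uses the method of \cite{ABES}.

\begin{lemma}\label{lem:meyers}
There is $p>2$ with the following property. Let $g,G\in\L^2$, and let $u\in\E(O)$ satisfy $\fa_k(u,\varphi)=\lambda^{-1}\langle g,\varphi\rangle+\langle G,\nabla\varphi\rangle$ for all $\varphi\in\E(O)$. Then
\[
[u]_{Q,p}\lesssim\|\varrho_Qg\|_2+|Q|^{\frac12-\frac1p}\|\varrho_QG\|_p\qquad(Q\in\Box_k).
\]
\end{lemma}

\begin{proof}
For $1<q<\infty$ let $\E^q(O)$ be the space with norm $\|u\|_{(k,q)}=\lambda^{-1}\|u\|_q+\|\nabla u\|_q+\|\Dh u\|_q$. By the Marcinkiewicz multiplier theorem and scaling, $(\lambda^{-2}+\partial_t-\Delta)^{1/2}$ is an isomorphism $\E^q(\R^n)\to\L^q$, and $\E^q(O)$ is a retract of $\E^q(\R^n)$ via $\cE$. So these spaces, and their duals, form complex interpolation scales with constants independent of $k$.

Let $\varrho=\varrho_Q$. The form $\fa_k^\varrho$ induces bounded operators $\E^q(O)\to\E^{q'}(O)^*$ and, for $q=2$, an isomorphism. By \v{S}ne\u{\i}berg's theorem \cite[Thm.~A.1]{ABES2} they are isomorphisms, with compatible inverses and uniform bounds, for $q$ in a neighborhood of $2$ that does not depend on $k$ and $Q$. Fix $p>2$ in this neighborhood, so close to $2$ that the Sobolev embedding gives $\lambda^{-1}\|\varphi\|_2\lesssim|Q|^{1/p-1/2}\|\varphi\|_{(k,p')}$. Since $\fa_k^\varrho(\varrho u,\varphi)=\fa_k(u,\varrho\varphi)$, we get
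\[
\|\varrho u\|_{(k,p)}\lesssim|Q|^{\frac1p-\frac12}\|\varrho g\|_2+\|\varrho G\|_p .
\]
The description of potential spaces by differences \cite[Ch.~V, \S6.12]{St}, used in the $t$-variable, gives $\|\Gamma_kv\|_p\lesssim\|v\|_{(k,p)}$. Finally, $1/\varrho$ agrees on $5Q$ with an adapted function.
\end{proof}

We fix this $p$. Let $P_k$ be the convolution with $\lambda^{-n-2}\phi(\lambda^{-2}t,\lambda^{-1}x)$, where $\phi$ is smooth, even, has integral $1$, and is supported in the unit cube centered at the origin. For $f\in\E(\R^n)$, $Q\in\Box_k$ and smooth $g$ put
\begin{align*}
s_Q(f)&=\bigl\|\varrho_Q\bigl(\lambda^{-1}(f-P_kf)-\lambda\partial_tP_kf\bigr)\bigr\|_2,\\
\{g\}_Q&=|Q|^{1/2}\sup_{2Q}\bigl(\lambda^{-1}|g|+|\nabla g|+\lambda|\partial_tg|\bigr).
\end{align*}
Clearly $\{P_kf\}_Q\lesssim\lambda^{-1}\|f\|_{\L^2(3Q)}$. As $1-\widehat\phi(\tau,\xi)=O(|\tau|+|\xi|^2)$, Plancherel's theorem gives
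\begin{equation}\label{eq:LP}
\sum_{Q\in\Box}s_Q(f)^2+\sum_{Q\in\Box}\{P_kf-P_{k-1}f\}_Q^2\lesssim\|f\|_\E^2 ,
\end{equation}
where the suprema are first bounded by $\L^2(2Q)$-norms of rescaled higher derivatives.

\begin{corollary}\label{cor:corr}
For $f\in\E(\R^n)$ and $Q\in\Box_k$ we have $[T_kf-P_kf]_{Q,p}\lesssim m_Q(f)+s_Q(f)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:meyers} applies with $g=\lambda^{-1}(f-P_kf)-\lambda\partial_tP_kf$ and $G=-A\nabla P_kf$. On $2^jQ$ we have $|G|\lesssim2^{j(n+2)}\inf_Q\mathcal M(|\nabla f|)$, and $\varrho_Q$ decays exponentially.
\end{proof}

\section{Reduction to a quadratic estimate}

We recall a consequence of the quadratic estimates for $m$-accretive operators \cite[Ch.~7]{Ha}. If $L$ is $m$-accretive in a Hilbert space, then
\begin{equation}\label{eq:abstract}
\|\sqrt{1+L}\,f\|^2\approx\|f\|^2+\sum_{k\ge0}\lambda_k^{-2}\|f-(1+\lambda_k^2L)^{-1}f\|^2
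\end{equation}
with absolute constants, and $f\in\dom(\sqrt L)$ exactly if the sum is finite. The left-hand side is comparable to $\|f\|^2+\|\sqrt Lf\|^2$.

\begin{proposition}[Reduction to a quadratic estimate]\label{prop:red}
In Theorem~\ref{thm:main}, (a) implies (c). The rest of the theorem follows if \eqref{eq:C} implies, for all $A$, that
\begin{equation}\label{eq:QE}\tag{QE}
\sum_{k\ge0}\lambda_k^{-2}\|f-R_kf\|_2^2\lesssim\|f\|_\E^2\qquad(f\in\V).
\end{equation}
\end{proposition}

\begin{proof}
If $H$ is $m$-accretive and $\V\subseteq\dom(\sqrt{H^*})$, then
\begin{equation}\label{eq:factor}
\fa_0(u,\varphi)=\langle\sqrt{1+H}\,u,\sqrt{1+H^*}\,\varphi\rangle\qquad(u\in\dom(H),\ \varphi\in\V).
\end{equation}
Under (a), both roots are isomorphisms $\V\to\L^2(\Omega)$ by the closed graph theorem. So $\|u\|_\E\lesssim\|\fa_0(u,\cdot)\|_{\V^*}$ on the dense subspace $\dom(H)$ of $\V$, and this gives \eqref{eq:C}.

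Conversely, assume \eqref{eq:C} and \eqref{eq:QE}. By \eqref{eq:abstract}, $\V$ embeds into $\dom(\sqrt H)$, and likewise into $\dom(\sqrt{H^*})$. Now Proposition~\ref{prop:iso} and \eqref{eq:factor} give $\|u\|_\E\lesssim\|\sqrt{1+H}\,u\|_2$ on $\dom(H)$, which is a core for the square root.
\end{proof}

We use the following result of Auscher, Egert and Nystr\"om; see \cite[Thm.~2.6]{AEN} and the discussion of systems there.

\begin{theorem}\label{thm:AEN}
If $O=\R^n$ and $F=\emptyset$, then $\dom(\sqrt H)=\E(\R^n)$ and $\|\sqrt Hu\|_2\approx\|\nabla u\|_2+\|\Dh u\|_2$. The constants depend only on $n$, $m$ and the coefficient bounds.
\end{theorem}

\begin{proposition}[Pure Neumann conditions]\label{prop:neumann}
For $f\in\E(O)$ we have $\sum_{k\ge0}\lambda_k^{-2}\|f-T_kf\|_2^2\lesssim\|f\|_\E^2$.
\end{proposition}

\begin{proof}
Extend $f$ by $\cE$, and let $W_k$ be the analogue of $T_k$ on $\R^{1+n}$. The estimate holds for $W_k$ by Theorem~\ref{thm:AEN} and \eqref{eq:abstract}. Let $v_k=W_kf-T_kf$ on $\R\times O$. Corollary~\ref{cor:corr}, applied on $\R^n$ and on $O$, gives $[v_k]_Q\lesssim m_Q(f)+s_Q(f)$. Unless $Q$ is a boundary cube, $\fa_k(v_k,\chi_Q\varphi)=0$ for all $\varphi\in\E(O)$. By Proposition~\ref{prop:iso} and \eqref{eq:loc},
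\[
\sum_{k\ge0}\|v_k\|_{(k)}^2\lesssim\sum_{Q\text{ boundary cube}}\bigl(m_Q(f)^2+s_Q(f)^2\bigr).
\]
We conclude with \eqref{eq:carl} and \eqref{eq:LP}.
\end{proof}

\section{Capacities}

In this section $F$ is an arbitrary closed set, and no constant depends on it.

\subsection{Review on the underlying process}
On real scalar functions in $\E(\R^n)$, the expression $\|\nabla u\|_2^2+\|\Dh u\|_2^2$ is a regular Dirichlet form. Its process $(\mathsf X_r)_{r\ge0}$ is a Cauchy process in $t$ together with an independent Brownian motion in $x$. Let $\sigma_K$ be the first hitting time of a closed set $K$, and let $\mathsf e_k$ be an independent exponential time with mean $\lambda_k^2$. Here we allow all $k\in\mathbb Z$. Put
\begin{gather*}
G_kf(X)=\mathbb E_X[f(\mathsf X_{\mathsf e_k})],\qquad
G_k^Ff(X)=\mathbb E_X[f(\mathsf X_{\mathsf e_k});\ \mathsf e_k<\sigma_F],\\
\pi_k^K(X)=\mathbb P_X(\sigma_K\le\mathsf e_k)=\mathbb E_X[\exp(-4^k\sigma_K)].
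\end{gather*}
We need the following standard facts \cite[Secs.~2.2, 4.2, 4.4]{FOT}. The operators $G_k$ and $G_k^F$ are the resolvents $(1+\lambda_k^2L)^{-1}$ of the self-adjoint operators $L$ given by this form on $\E(\R^n)$ and on $\E_F$. If $K$ is compact and
\[
\capa_k(K)=\inf\bigl\{\|\eta\|_{(k)}^2:\eta\in\Cc(\R^{1+n}),\ \eta\ge1\text{ on }K\bigr\},
\]
then $\|\pi_k^K\|_{(k)}^2=\capa_k(K)$, and $\pi_k^K=\lambda^2G_k\nu$ almost everywhere for a positive measure $\nu$ on $K$ of mass $\capa_k(K)$.

For $Q\in\Box_k$ and $N\ge1$ define the relative capacity
\[
\kappa_N(Q)=\lambda^{-n}\capa_k(F\cap NQ),\qquad\kappa(Q)=\kappa_2(Q).
\]
It satisfies $|F\cap NQ|/|Q|\le\kappa_N(Q)\lesssim_N1$. The operator $G_k$ is a convolution, and by scaling its kernel is at least $c_N/|Q|$ on $NQ\times NQ$. For $K=F\cap NQ$ we therefore have
\begin{equation}\label{eq:pot}
\pi_k^K\gtrsim_N\kappa_N(Q)\ \text{ a.e.\ on }Q,\qquad\|\pi_k^K\|_2^2\le\kappa_N(Q)|Q| .
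\end{equation}

\subsection{A Hardy inequality and a packing estimate}

\begin{lemma}[Hardy inequality]\label{lem:hardy}
For $f\in\E_F$ and $N\ge1$ we have
\[
\sum_{Q\in\Box}\kappa_N(Q)^2\lambda_k^{-2}\|\varrho_Qf\|_2^2\lesssim_N\|f\|_\E^2 .
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $|f|$, we may assume $f\ge0$. Let $Q\in\Box_k$, $k\in\mathbb Z$, and $K=F\cap NQ$. By the strong Markov property and \eqref{eq:pot}, for almost every $X\in Q$,
\begin{align*}
(G_k-G_k^F)f(X)&\ge\mathbb E_X[f(\mathsf X_{\mathsf e_k});\ \sigma_K\le\mathsf e_k]\\
&=\mathbb E_X[G_kf(\mathsf X_{\sigma_K});\ \sigma_K\le\mathsf e_k]
\gtrsim_N\frac{\kappa_N(Q)}{|Q|}\int_{NQ}f .
\end{align*}
The spectral theorem bounds $\sum_k\lambda_k^{-2}\|f-G_kf\|_2^2$ and $\sum_k\lambda_k^{-2}\|f-G_k^Ff\|_2^2$ by $C\|f\|_\E^2$, and Plancherel's theorem does the same for $P_k$. Moreover,
\[
\|f\|_{\L^2(NQ)}\lesssim_N\|f-P_kf\|_{\L^2(NQ)}+|Q|^{-1/2}\int_{(N+1)Q}f .
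\]
Using the first display with $N+1$ in place of $N$, we arrive at
\begin{equation}\label{eq:hardy0}
\sum_{k\in\mathbb Z}\sum_{Q\in\Box_k}\kappa_N(Q)^2\lambda_k^{-2}\|f\|_{\L^2(NQ)}^2\lesssim_N\|f\|_\E^2 .
\end{equation}
To include the weight, use $\|\varrho_Qf\|_2^2\lesssim\sum_{j\ge0}\exp(-c2^j)\|f\|_{\L^2(2^jQ)}^2$. If $Q^j$ is the $j$-th dyadic ancestor of $Q$, then $(N+2)Q^j$ contains $2^jQ$ and $NQ$, and $\kappa_N(Q)\le2^{j(n+2)}\kappa_{N+2}(Q^j)$. Each cube is the $j$-th ancestor of $2^{j(n+2)}$ cubes. By \eqref{eq:hardy0}, the terms with index $j$ contribute at most $C_N2^{Cj}\exp(-c2^j)\|f\|_\E^2$, which is summable.
\end{proof}

Write $\pi_k=\pi_k^F$. For $Q\in\Box_k$ let $a(Q)$ be a median of $\pi_k$ on $Q$, so that each of the sets $\{\pi_k\ge a(Q)\}$ and $\{\pi_k\le a(Q)\}$ occupies at least half of $Q$.

\begin{lemma}[Packing of thin cubes]\label{lem:pack}
\leavevmode
\begin{enumerate}
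\item For all $N\ge1$ we have $\kappa_N(Q)\lesssim_Na(Q)$.
\item For every $\eps>0$ there is $N$ such that $a(Q)>\eps$ implies $\kappa_N(Q)\ge\eps^2/8$.
\item There is $a_0>0$ such that the numbers $a(Q)^s\mathbf 1_{\{a(Q)\le a_0\}}$ form a Carleson sequence for every $s\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=F\cap NQ$. Claim (1) follows from $\pi_k\ge\pi_k^K$ and \eqref{eq:pot}. For (2), choose $N$ so large that the process, started in $Q$, leaves $NQ$ by time $\mathsf e_k$ with probability at most $\eps/2$. By scaling, $N$ does not depend on $Q$. Then $\pi_k^K\ge\pi_k-\eps/2\ge\eps/2$ on half of $Q$, and we use \eqref{eq:pot} again.

For (3), the Markov property gives
\[
G_{k-1}^F\pi_k(X)=4^{k-1}\mathbb E_X\int_0^{\sigma_F}\exp\bigl(-4^{k-1}r-4^k(\sigma_F-r)\bigr)\d r=\frac{\pi_{k-1}(X)-\pi_k(X)}3 .
\]
Let $a=a(Q)$ and $U=Q\cap\{\pi_k\ge a\}$. On $Q$ we have $G_{k-1}\mathbf 1_U\ge c_0$ with $c_0=c_0(n)>0$. Jensen's inequality gives $\pi_{k-1}\le\pi_k^{1/4}$. Hence, on $Q$,
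\[
\pi_{k-1}-\pi_k\ge3a\,G_{k-1}^F\mathbf 1_U\ge3a\,(G_{k-1}\mathbf 1_U-\pi_{k-1})\ge3a\,(c_0-\pi_k^{1/4}).
\]
Suppose $a\le a_0=(c_0/2)^4$. On $Q\cap\{\pi_k\le a\}$ we get $\pi_{k-1}\ge\pi_k+c_0a$, and by concavity $\pi_{k-1}^s-\pi_k^s\ge((1+c_0)^s-1)a^s$. Since $\pi_{k-1}\ge\pi_k$ everywhere,
\[
a(Q)^s|Q|\lesssim_s\int_Q(\pi_{k-1}^s-\pi_k^s).
\]
The sum of these integrals over all $Q\subseteq Q_0$ telescopes and is at most $|Q_0|$.
\end{proof}

\subsection{Local distance to the form domain}
For $u\in\E(O)$ and $Q\in\Box_k$ put
\[
d_Q(u)=\min\bigl\{\|\psi\|_{(k)}:\psi\in\E(O)\text{ is supported in }2Q\text{ and }\chi_Qu-\psi\in\V\bigr\}.
\]
This is a seminorm that depends only on $\chi_Qu$, and $d_Q(u)\le\|\chi_Qu\|_{(k)}$.

\begin{lemma}\label{lem:dist}
There is $s\in(0,1]$ such that, for $u\in\E(O)$ and smooth $g\in\E(\R^n)$,
\[
d_Q(g)\lesssim\kappa(Q)^{1/2}\{g\}_Q,\qquad d_Q(u)\lesssim\kappa(Q)^s[u]_{Q,p}.
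\]
\end{lemma}

\begin{proof}
Let $\kappa(Q)<\kappa\lesssim1$; in the end we let $\kappa\to\kappa(Q)$. By composing a competitor for the capacity with a fixed smooth function, we find $\eta\in\Cc(\R^{1+n})$ with $0\le\eta\le1$, $\eta=1$ near $F\cap2Q$ and $\lambda\|\eta\|_{(k)}\lesssim(\kappa|Q|)^{1/2}$. If $v\in\E(O)$ vanishes outside the support of $\chi_Q$, then $(1-\eta)v$ is the product of $v$ with a function in $\Cc(\R^{1+n}\setminus F)$ and thus belongs to $\V$. The choice $\psi=\eta\chi_Qg$ gives the first bound.

For the second one, normalize $[u]_{Q,p}=|Q|^{1/2}$ and put $v=\chi_Qu$, so that $\|\Gamma_kv\|_p^p\lesssim|Q|$. For $L>0$ split $v=v_1+v_2$ with $v_1=v\min(1,L\lambda/|v|)$. Both parts are Lipschitz functions of $v$, hence $\Gamma_kv_i\lesssim\Gamma_kv$. We take $\psi=\eta v_1+v_2$. The function $v_2$ vanishes outside $U=\{|v|>L\lambda\}$, and $|U|\lesssim L^{-p}|Q|$. By symmetry of the double integral in time and H\"older's inequality,
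\[
\|v_2\|_{(k)}^2\lesssim\int_U(\Gamma_kv)^2\lesssim L^{2-p}|Q| .
\]
Next, $\Gamma_k(\eta v_1)\lesssim L\lambda\,\Gamma_k\eta+\eta\,\Gamma_kv$. With $\frac1r=\frac12-\frac1p$ we have $\|\eta\|_r^r\le\|\eta\|_2^2\lesssim\kappa|Q|$, and so
\[
\|\eta v_1\|_{(k)}\lesssim(L\kappa^{1/2}+\kappa^{1/r})|Q|^{1/2}.
\]
Choose $L=\kappa^{-1/4}$.
\end{proof}

\section{Proof of the quadratic estimate}

Assume \eqref{eq:C}. Fix $f\in\V$ with $\|f\|_\E\le1$ and extend it to an element of $\E_F$ by Lemma~\ref{lem:ext}. Put
\[
w_k=T_kf-R_kf,\qquad\mu_k(\varphi)=\fa_k(w_k,\varphi)\quad(\varphi\in\E(O)).
\]
In view of Proposition~\ref{prop:neumann}, we have to bound $\sum_k\lambda_k^{-2}\|w_k\|_2^2$. Proposition~\ref{prop:iso}, applied to $T_kf-f$ and $R_kf-f$, gives $\|w_k\|_{(k)}\lesssim1$. The functional $\mu_k$ vanishes on $\V$, so \eqref{eq:loc} yields
\begin{equation}\label{eq:mu}
|\mu_k(\varphi)|\lesssim\sum_{Q\in\Box_k}[w_k]_Q\,d_Q(\varphi).
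\end{equation}

\subsection{Thin and thick cubes}
Let $\eps\in(0,a_0]$, to be chosen at the end. Dependence of constants on $\eps$ will always be indicated. Call $Q$ \emph{thin} if $a(Q)\le\eps$ and \emph{thick} otherwise. For $k\ge1$, say that $Q\in\Box_k$ \emph{touches} $Q'$ if $Q'\in\Box_{k-1}\cup\Box_k$ and $2Q\cap2Q'\ne\emptyset$. Capacities of consecutive generations are comparable. By Lemma~\ref{lem:pack}(2) we can thus fix $N=N(\eps)\ge2$ such that
\begin{equation}\label{eq:thick}
\kappa_N(Q)\gtrsim_\eps1
\end{equation}
whenever $Q$ is thick, touches a thick cube, or is touched by a cube that touches a thick cube.

Let $\mathcal T$ be the family of cubes that touch both a thin and a thick cube. If $Q\in\mathcal T$ touches the thin cube $Q'$, then $a(Q')\gtrsim_\eps1$ by \eqref{eq:thick} and Lemma~\ref{lem:pack}(1). Such cubes $Q'$ form a Carleson family by Lemma~\ref{lem:pack}(3). Hence $\mathcal T$ is Carleson, with a constant depending on $\eps$.

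\begin{lemma}\label{lem:energy}
We have $\sum_{Q\in\Box}\kappa_N(Q)[w_k]_Q^2\lesssim_\eps1$.
\end{lemma}

\begin{proof}
Fix $k$. For $Q'\in\Box_k$ let $\psi_{Q'}$ attain $d_{Q'}(T_kf)$, and put $\psi=\sum_{Q'}\psi_{Q'}$. Then $w_k-\psi\in\V$, and $\fa_k(w_k-\psi,\varrho_Q\varphi)=-\fa_k(\psi,\varrho_Q\varphi)$ for $\varphi\in\V$. Proposition~\ref{prop:iso} gives $\|\varrho_Q(w_k-\psi)\|_{(k)}\lesssim\|\varrho_Q\psi\|_{(k)}$. With $\omega_{QQ'}=\varrho_Q(X_{Q'})^2$ we deduce from \eqref{eq:loc} that
\[
[w_k]_Q^2\lesssim\sum_{Q'\in\Box_k}\omega_{QQ'}\,d_{Q'}(T_kf)^2 .
\]
We multiply by $\kappa_N(Q)$ and sum. Note that $\sum_{Q\in\Box_k}\omega_{QQ'}\lesssim1$ and $\kappa_N(Q)\lesssim_\eps1$.

If $Q'$ is thick, then $d_{Q'}(T_kf)\lesssim\lambda^{-1}\|\varrho_{Q'}f\|_2$ by Lemma~\ref{lem:meyers}. These terms are square summable by \eqref{eq:thick} and Lemma~\ref{lem:hardy}.

If $Q'$ is thin, write $T_kf=P_kf+(T_kf-P_kf)$. Lemma~\ref{lem:dist}, Corollary~\ref{cor:corr} and Lemma~\ref{lem:pack}(1) give
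\[
d_{Q'}(T_kf)^2\lesssim\kappa(Q')\lambda^{-2}\|f\|_{\L^2(3Q')}^2+a(Q')^{2s}\bigl(m_{Q'}(f)^2+s_{Q'}(f)^2\bigr).
\]
The second term is summable over the thin cubes by Lemma~\ref{lem:pack}(3), \eqref{eq:carl} and \eqref{eq:LP}. For the first one we use $\kappa_N(Q)\kappa(Q')\le\kappa_N(Q)^2+\kappa_N(Q')^2$ to get
\[
\sum_{Q,Q'\in\Box_k}\omega_{QQ'}\kappa_N(Q)\kappa(Q')\|f\|_{\L^2(3Q')}^2\lesssim\sum_{Q\in\Box_k}\kappa_N(Q)^2\|\varrho_Qf\|_2^2 ,
\]
and Lemma~\ref{lem:hardy} applies once more.
\end{proof}

\subsection{Summation by parts}

\begin{proof}[Proof of \eqref{eq:QE}]
Fix $K\ge1$ and let $S^2=\sum_{k=0}^K\lambda_k^{-2}\|w_k\|_2^2$. We may assume $S>0$ and have to show $S\lesssim1$, uniformly in $K$.

\textbf{Step 1}: Dualization.
For $0\le k\le K$ put $g_k=w_k/(\lambda_kS)$ and $z_k=\lambda_kT_k^*g_k$. Then $\sum_k\|g_k\|_2^2=1$ and $\fa_k(\varphi,z_k)=\lambda_k^{-1}\langle\varphi,g_k\rangle$ for $\varphi\in\E(O)$. In particular,
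\begin{equation}\label{eq:dual}
S=\sum_{k=0}^K\mu_k(z_k),\qquad\fa(\varphi,z_k)=\lambda_k^{-1}\langle\varphi-T_k\varphi,g_k\rangle .
\end{equation}
Let $Z_k=\sum_{j\le k}z_j$ and $Z=Z_K$. We have $\|Z\|_2\lesssim1$, and \eqref{eq:dual} together with Proposition~\ref{prop:neumann} gives $|\fa_0(\varphi,Z)|\lesssim\|\varphi\|_\E$. Hence $\|Z\|_\E\lesssim1$ by Proposition~\ref{prop:iso}. Extend $Z$ by $\cE$ and define on $\R\times O$
\[
c_k=P_kZ-Z_k .
\]
The second identity in \eqref{eq:dual} shows that $Z_k=T_k^*(Z+\lambda_kh_k)$ with
\[
h_k=\sum_{0\le j\le k}2^{j-k}(1-T_j^*)g_j-\sum_{k<j\le K}2^{k-j}T_j^*g_j ,
\]
and $\sum_k\|h_k\|_2^2\lesssim1$ by Young's inequality. For $Q\in\Box_k$ with $k\le K$ put
\[
b_Q=\|\varrho_Qg_k\|_2+\|\varrho_Qh_k\|_2+s_Q(Z)+\{P_kZ-P_{k-1}Z\}_Q .
\]
By \eqref{eq:LP}, Lemma~\ref{lem:meyers} and Corollary~\ref{cor:corr},
\begin{equation}\label{eq:ck}
\sum_Qb_Q^2\lesssim1,\qquad[z_k]_Q\lesssim b_Q,\qquad[c_k]_{Q,p}\lesssim m_Q(Z)+b_Q .
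\end{equation}
In particular, $\|z_k\|_{(k)}+\|c_k\|_{(k)}\lesssim1$.

\textbf{Step 2}: Splitting.
Let $\theta_k$ be the sum of the $\chi_Q$ over all thin $Q\in\Box_k$. For $k\ge1$ put
\begin{align*}
y_k&=z_k+\theta_kc_k-\theta_{k-1}c_{k-1}\\
&=(1-\theta_{k-1})z_k+\theta_{k-1}(P_kZ-P_{k-1}Z)+(\theta_k-\theta_{k-1})c_k .
\end{align*}
Summation by parts in \eqref{eq:dual} gives
\[
S=\mu_0(z_0+\theta_0c_0)-\mu_K(\theta_Kc_K)+\sum_{k=1}^K\mu_k(y_k)+\sum_{k=0}^{K-1}(\mu_{k+1}-\mu_k)(\theta_kc_k).
\]
The first two terms are bounded by a constant. We call the two sums $I$ and $II$.

\textbf{Step 3}: Estimate of $I$.
Let $Q\in\Box_k$. If $Q$ touches no thick cube, then $\theta_k=\theta_{k-1}=1$ on $2Q$. So $y_k=P_kZ-P_{k-1}Z$ there, and $d_Q(y_k)\lesssim\kappa(Q)^{1/2}b_Q$ by Lemma~\ref{lem:dist}. If $Q$ touches a thick cube, then \eqref{eq:thick} holds, and $\theta_k-\theta_{k-1}$ vanishes on $2Q$ unless $Q\in\mathcal T$. In this case we use $d_Q(y_k)\le\|\chi_Qy_k\|_{(k)}$ and \eqref{eq:ck}. In both cases
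\[
d_Q(y_k)\lesssim_\eps\kappa_N(Q)^{1/2}\bigl(b_Q+\mathbf 1_{\mathcal T}(Q)\,m_Q(Z)\bigr).
\]
Now \eqref{eq:mu}, the Cauchy--Schwarz inequality, Lemma~\ref{lem:energy} and \eqref{eq:carl} give $|I|\lesssim_\eps1$.

\textbf{Step 4}: Estimate of $II$.
Since $\mu_k(\varphi)=\lambda_k^{-2}\langle f-R_kf,\varphi\rangle-\fa(R_kf,\varphi)$, we have
\[
(\mu_{k+1}-\mu_k)(\varphi)=3\lambda_k^{-2}\langle f-R_{k+1}f,\varphi\rangle-\fa_k(R_{k+1}f-R_kf,\varphi).
\]
Let $e_k=\lambda_k^{-1}\|f-R_{k+1}f\|_2$. The left-hand side vanishes on $\V$, so Proposition~\ref{prop:iso} gives $\|R_{k+1}f-R_kf\|_{(k)}\lesssim e_k$. Consequently, $|(\mu_{k+1}-\mu_k)(\varphi)|\lesssim e_k\|\varphi\|_{(k)}$ for all $\varphi\in\E(O)$. We may subtract any element of $\V$ from $\theta_kc_k$. Hence \eqref{eq:loc} yields
\[
|II|\lesssim\Bigl(\sum_{k<K}e_k^2\Bigr)^{1/2}\Bigl(\sum_{k<K}\ \sum_{Q\in\Box_k\text{ thin}}d_Q(c_k)^2\Bigr)^{1/2}.
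\]
The first factor is at most $C(S+1)$ by Proposition~\ref{prop:neumann}. For thin $Q$, Lemma~\ref{lem:dist}, Lemma~\ref{lem:pack}(1) and \eqref{eq:ck} give
\[
d_Q(c_k)^2\lesssim\eps^s\,a(Q)^s\bigl(m_Q(Z)^2+b_Q^2\bigr).
\]
By Lemma~\ref{lem:pack}(3) and \eqref{eq:carl}, the second factor is at most $C\eps^{s/2}$.

Altogether, $S\le C_\eps+C\eps^{s/2}(S+1)$, where $C$ does not depend on $\eps$ and neither constant depends on $K$. As $S$ is finite, a sufficiently small $\eps$ gives $S\lesssim1$.
\end{proof}

By Proposition~\ref{prop:red}, this proves Theorem~\ref{thm:main}.

\section{The coercivity property in geometric terms}\label{sec:geo}

The functional $\partial_tu\in\V^*$ controls the oscillation of $u$ in time only along tubes that avoid $F$. The spatial gradient then spreads this information over the time slices. For caloric functions on Lipschitz cylinders, a related equivalence of norms can be found in \cite{Co}.

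\subsection{A tube lemma}
Fix $u\in\V$, extended by $\cE$, and $N\ge1$. For $Q=I\times B\in\Box_k$ write $NQ=I^*\times B^*$. Let $\alpha_Q$ be the supremum of $|\langle\partial_tu,\varphi\rangle|$ over all $\varphi\in\Cc(\Omega)$ that are supported in $NQ$ and satisfy
\[
\lambda^{-1}\|\varphi\|_2+\lambda\|\partial_t\varphi\|_2+\lambda\|\Delta\varphi\|_2\le1 .
\]
With $l$ ranging over the affine functions of $x$, put
\[
\beta_Q^2=\lambda^{-2}\int_{I^*}\inf_l\|u(t,\cdot)-l\|_{\L^2(B^*)}^2\d t .
\]

\begin{lemma}\label{lem:tube}
\leavevmode
\begin{enumerate}
\item $\sum_{Q\in\Box}(\alpha_Q+\beta_Q)^2\lesssim_N\|\partial_tu\|_{\V^*}^2+\|u\|_{\L^2(\R;\W^{1,2}(O))}^2$.
\item Let $J$ be an open interval and $B'\subseteq O$ a ball of radius at least $c\lambda$. Suppose that $J\times B'$ lies in $NQ$ and is contained in $\Omega$ or in $F$. Then there is an affine function $l$, independent of $t$, such that
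\[
\|u-l\|_{\L^2(J\times B^*)}\lesssim_{N,c}\lambda(\alpha_Q+\beta_Q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bound for $\beta_Q$ in (1) is the $\L^2$-case of Dorronsoro's theorem \cite{Do}, applied for each $t$. To see it directly, let $\widetilde P_k$ be an even mollifier in $x$ at scale $\lambda$. The distance of $g$ to the affine functions in $\L^2(B^*)$ is at most $\|g-\widetilde P_kg\|_{\L^2(B^*)}+C\lambda^2\|\nabla^2\widetilde P_kg\|_{\L^2(B^*)}$, and Plancherel's theorem applies.

Next, take a finite sum $\varphi=\sum_Q\zeta_Q\varphi_Q$ with scalars $\zeta_Q$ and competitors $\varphi_Q$ for $\alpha_Q$. Let $\varphi_k$ be the part of generation $k$, and let $\omega=(|\tau|+|\xi|^2)^{1/2}$. By bounded overlap,
\[
\|(\lambda_k^{-1}+\lambda_k\omega^2)\widehat{\varphi_k}\|_2^2\lesssim_N\sum_{Q\in\Box_k}|\zeta_Q|^2 .
\]
Since $\sum_{k\ge0}(1+\omega)^2(\lambda_k^{-1}+\lambda_k\omega^2)^{-2}\lesssim1$, the Cauchy--Schwarz inequality gives $\|\varphi\|_\E^2\lesssim_N\sum_Q|\zeta_Q|^2$. The bound for $\alpha_Q$ follows by duality.

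For (2) rescale to $\lambda=1$. Choose $\zeta_0,\dots,\zeta_n\in\Cc(B')$ dual to the basis $1,x_1-x_{Q,1},\dots,x_n-x_{Q,n}$ of the affine functions, with derivatives controlled in terms of $N$ and $c$. They define a bounded projection $\Pi$ of $\L^2(B^*)$ onto the affine functions, so $\|u-\Pi u\|_{\L^2(J\times B^*)}\lesssim\beta_Q$. The coefficients of $\Pi u$ are $a_i(t)=\int u(t,x)\zeta_i(x)\d x$. They vanish on $J$ if the tube lies in $F$. If it lies in $\Omega$, we test with $\psi(t)\zeta_i(x)$ and obtain $|\int a_i\psi'|\lesssim\alpha_Q\|\psi'\|_2$ for all $\psi\in\Cc(J)$. This says that $a_i$ is within $C\alpha_Q$ of a constant in $\L^2(J)$.
\end{proof}

If the interval $J$ in (2) contains $I+[-\lambda^2,\lambda^2]$, then
\begin{equation}\label{eq:shift}
\|u(\cdot+h,\cdot)-u\|_{\L^2(Q)}\lesssim\lambda(\alpha_Q+\beta_Q)\qquad(|h|\le\lambda^2).
\end{equation}
We shall combine this with the elementary bound
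\begin{equation}\label{eq:half}
\|\Dh u\|_2^2\lesssim_{k_0}\|u\|_2^2+\sum_{k\ge k_0}\lambda_k^{-2}\sup_{|h|\le\lambda_k^2}\|u(\cdot+h,\cdot)-u\|_2^2 ,
\end{equation}
in which $k_0\ge0$ is arbitrary and all norms are taken over $\R\times O$.

\subsection{Moving Dirichlet parts}
The hypothesis of the next result is a weak form of the time-synchronized corkscrew conditions used in parabolic rectifiability \cite{BHHLN}. It does not ask for any thickness of $F$.

\begin{proposition}\label{prop:porous}
Suppose there is $c>0$ with the following property. For all $(t,x)\in\R\times O$ and $r\le1$ there is $y\in\B(x,r)$ such that $\Cyl((t,y),cr)$ is contained in $\Omega$ or in $F\cap(\R\times O)$. Then \eqref{eq:C} holds.
\end{proposition}

\begin{proof}
Choose $k_0$ with $2\lambda_{k_0}\le c$. Let $k\ge k_0$ and let $Q\in\Box_k$ contain a point $(t,x)$ of $\R\times O$. The hypothesis with $r=2\lambda/c$ provides a tube over $J=(t-4\lambda^2,t+4\lambda^2)$, which lies in $NQ$ for some $N=N(n,c)$. Hence \eqref{eq:shift} holds for all these cubes, and \eqref{eq:C} follows from \eqref{eq:half} and Lemma~\ref{lem:tube}(1).
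\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Here $\Omega=\R\times O$, so Proposition~\ref{prop:porous} applies by Definition~\ref{def:adm}(2). We conclude with Theorem~\ref{thm:main}.
\end{proof}

\subsection{Non-cylindrical sets}

\begin{proof}[Proof of Theorem~\ref{thm:lids}]
By Theorem~\ref{thm:main} we have to show that \eqref{eq:C} holds exactly if there are no lids.

\textbf{Step 1}: Sufficiency.
Suppose that $\Omega$ has no lids. Then there is $\eps\in(0,1)$ such that both faces of every cylinder $\Cyl(X,r)\subseteq\Omega$ with $r\le1$ contain a point where $\delta\ge\eps r$. Let $u\in\V$ and take $N=N(n)$ large.

Let $Q\in\Box_k$ contain a point $X=(t,x)$ with $r=\delta(X)\in(\lambda/2,\lambda]$. Choose points $X_\pm$ on the two faces of $\Cyl(X,r)$ with $\delta(X_\pm)\ge\eps r$, and apply Lemma~\ref{lem:tube}(2) to the three tubes $\Cyl(X,r)$ and $\Cyl(X_\pm,\eps r)$. The time interval of the first tube overlaps the other two in intervals of length $\eps^2r^2$, so the three affine functions are close to each other. We obtain a single affine function $l$ with
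\[
\|u-l\|_{\L^2(J\times B^*)}\lesssim\lambda(\alpha_Q+\beta_Q),\qquad J=\{t':|t'-t|<(1+\eps^2)r^2\}.
\]
The boundary of $\Cyl(X,r)$ contains a point $Y\in F$, and $\Cyl(Y,\eps r)\subseteq J\times B^*$. By exterior thickness, $u$ vanishes on a subset of $J\times B^*$ of measure comparable to $|Q|$. The $\L^2$-norm of an affine function on such a subset controls its norm on $NQ$. Hence $\|u\|_{\L^2(J\times B^*)}\lesssim\lambda(\alpha_Q+\beta_Q)$. A bounded number of the sets $J\times B^*$ covers $Q\cap\{\lambda/2<\delta\le\lambda\}$. Summing over $Q\in\Box$, we find
\begin{equation}\label{eq:hardy2}
\int_{\{0<\delta\le1\}}\frac{|u|^2}{\delta^2}\lesssim\sum_{Q\in\Box}(\alpha_Q+\beta_Q)^2 .
\end{equation}

Now let $|h|\le\lambda_k^2$. If $Q\in\Box_k$ contains a point $X$ with $\delta(X)\ge2\lambda$, then the tube $\Cyl(X,2\lambda)$ gives \eqref{eq:shift}. Otherwise, $Q$ and its translate by $h$ lie in $\{\delta<3\lambda\}$. The cubes of the second kind contribute to \eqref{eq:half} at most a multiple of
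\[
\sum_{k\ge0}\lambda_k^{-2}\int_{\{\delta<3\lambda_k\}}|u|^2\lesssim\|u\|_2^2+\int_{\{0<\delta\le1\}}\frac{|u|^2}{\delta^2}.
\]
Thus \eqref{eq:C} follows from \eqref{eq:hardy2} and Lemma~\ref{lem:tube}(1).

\textbf{Step 2}: Necessity.
By exterior thickness, $\kappa_N(Q)\gtrsim1$ for some $N=N(n)$ and all $Q\in\Box_k$ that meet $\{\delta\le\lambda_k\}$. Lemma~\ref{lem:hardy} therefore gives
\begin{equation}\label{eq:hardy3}
\int_\Omega\frac{|\varphi|^2}{\delta^2}\lesssim\|\varphi\|_\E^2\qquad(\varphi\in\V).
\end{equation}
Suppose that $\Omega$ has lids, and let $\eps<\frac12$. After a translation and possibly a reflection in time, there is $r\le1$ such that $(0,2r^2)\times\B(0,r)\subseteq\Omega$ and $\delta<\eps r$ on $\{0\}\times\B(0,r)$. Fix a non-zero $\zeta\in\Cc(\B(0,1))$. Let $\psi\in\Cc(0,2)$ increase from $0$ to $1$ on $[\eps^2,2\eps^2]$ with $|\psi'|\lesssim\eps^{-2}$, equal $1$ on $[2\eps^2,1]$, and decrease to $0$ on $[1,\frac32]$ with $|\psi'|\lesssim1$. Put
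\[
u(t,x)=r^{-n/2}\psi(t/r^2)\zeta(x/r).
\]
Then $u\in\V$ and $\|u\|_2+\|\nabla u\|_2\lesssim1$. On the support of $u$ we have $\delta\lesssim\eps r$ where $\psi$ increases and $\delta\lesssim r$ where it decreases. So $\|\delta\,\partial_tu\|_2\lesssim1$, and \eqref{eq:hardy3} gives $\|\partial_tu\|_{\V^*}\lesssim1$. However,
\[
\|\Dh u\|_2^2\gtrsim\int_{2\eps^2}^1\int_{-\infty}^0\frac{\mathrm dt'\d t}{|t-t'|^2}=\log\frac1{2\eps^2}.
\]
Letting $\eps\to0$ shows that \eqref{eq:C} fails.
\end{proof}

\begin{example}\label{ex}
\leavevmode
\begin{enumerate}
\item Let $\Omega=\{x_n>g(t,x')\}$ with $|g(t,x')-g(t',y')|\lesssim|t-t'|^{1/2}+|x'-y'|$. Proposition~\ref{prop:porous} applies, with $y$ obtained by moving $x$ up or down by $r/2$. So the square root property holds.

\item Let $\Omega=\{x_n>|t|^\alpha\}$ with $0<\alpha<\frac12$. This set is exterior thick, since $F$ is stable under increasing $|t|$ and decreasing $x_n$. For small $r$ consider the cylinder of radius $r$ centered at a point with $t=0$ and $x_n=r^{2\alpha}+r$. It lies in $\Omega$, and on its faces $\delta^2\le(r^{2\alpha}+2r)^{1/\alpha}-r^2=o(r^2)$. Hence $\Omega$ has lids, and the square root property fails.

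\item Let $\Omega=\{t^2+|x|^q<1\}$ with $q\ge1$. It is convex and thus exterior thick. If $q>2$, then $\delta\le r^{q/2}$ on the face $\{\sqrt{1-r^q}\}\times\B(0,r)$, so there are lids. Let $q\le2$, and let $(t,x)$ be the center of a face of a cylinder of radius $r\le1$ in $\Omega$. Then $t^2+(|x|+r)^q\le1$, and therefore
\[
\bigl(|t|+\tfrac{r^2}{16}\bigr)^2+\bigl(|x|+\tfrac r4\bigr)^q\le1+\tfrac3{16}r^2-\tfrac34r^q<1 .
\]
So $\delta(t,x)\ge r/4$ and there are no lids. The square root property holds exactly for $q\le2$.
\end{enumerate}
\end{example}

\end{document}
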